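\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{DefinitionNoNumber}{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{RemarkNoNumber}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\Ht}{\widetilde{H}^s}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An elementary proof of stability]{The fractional Calder\'on problem: an elementary proof of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

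\begin{abstract}
R\"uland and Salo proved that the Calder\'on problem for the fractional Schr\"odinger equation is logarithmically stable, with partial data and for potentials in a space of Sobolev multipliers. We give a short elementary proof of their theorem. Quantitative unique continuation is obtained by differentiating the kernel of the fractional Laplacian and summing a binomial series. Quantitative Runge approximation then follows from one application of the Lax--Milgram lemma. No extension problem, Carleman estimate or regularity theory is needed. The argument works in every bounded open set and gives an explicit exponent.
\end{abstract}

\maketitle

\section{Introduction}

Calder\'on \cite{Calderon} asked whether the conductivity of a body can be found from electrical measurements at its surface. In the Schr\"odinger form of this question, one looks for the potential in $(-\Delta+q)u=0$, given the Dirichlet-to-Neumann (DN) map. In dimensions $n\geq 3$ the potential is uniquely determined \cite{SU}. Under a priori bounds it depends on the data with a logarithmic modulus of continuity \cite{Alessandrini}, and no better type of modulus is possible \cite{Mandache}.

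This article concerns the nonlocal version of the problem, which is due to Ghosh, Salo and Uhlmann \cite{GSU}. Its stability was established by R\"uland and Salo \cite{RS}, and our aim is to prove their result by elementary means. We first describe the setting. Throughout, $n\geq 1$, $0<s<1$, $\Omega\subset\R^n$ is a bounded open set, and $\Omega_e=\R^n\setminus\overline{\Omega}$. Potentials and solutions are real valued. We write $H^s=H^s(\R^n)$, and $\Ht(U)$ for the closure of $C_c^\infty(U)$ in $H^s$. The equation under study is
\begin{equation}\label{eq:main}
(\Ds+q)u=0 \quad\text{in }\Omega,
\end{equation}
where $\Ds$ is the Fourier multiplier with symbol $\abs{\xi}^{2s}$. The potential is taken from the following spaces of \cite{RS}.

\begin{DefinitionNoNumber}
For $U\subset\R^n$ open and $t\geq 0$, the space $Z^{-t}(U)$ consists of all $q\in\mathcal{D}'(U)$ for which
\[
\norm{q}_{Z^{-t}(U)}=\sup\{\abs{(q,v_1v_2)} \,;\, v_j\in C_c^\infty(U),\ \norm{v_j}_{H^t}=1\}
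\]
is finite. The closure of $C_c^\infty(\R^n)$ in $Z^{-t}(\R^n)$ is denoted by $Z_0^{-t}(\R^n)$.
\end{DefinitionNoNumber}

If $q\in Z_0^{-s}(\R^n)$, then $(q,uv)$ extends from test functions to a bounded symmetric bilinear form on $H^s$, which we write as $(qu,v)$. Suppose that zero is not a Dirichlet eigenvalue, in the sense that
\begin{equation}\label{eq:eigen}
\text{the only solution of \eqref{eq:main} in $\Ht(\Omega)$ is $u=0$.}
\end{equation}
Each exterior value $f\in H^s$ then determines one solution $P_qf\in f+\Ht(\Omega)$. The DN map $\Lambda_q$, which formally sends $f$ to $\Ds P_qf|_{\Omega_e}$, is defined in Section \ref{sec:pre}. Given nonempty open sets $W_1,W_2\subset\Omega_e$, we measure partial data by
\[
\norm{\Lambda}_*=\sup\{\abs{(\Lambda f_1,f_2)} \,;\, f_j\in C_c^\infty(W_j),\ \norm{f_j}_{H^s}=1\}.
\]

We begin with uniqueness. This is \cite[Theorem 1.1]{RS}, and it will be a by-product of the argument.

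\begin{Theorem}\label{thm:uniqueness}
Let $W_1,W_2\subset\Omega_e$ be nonempty and open. Suppose that $q_1,q_2\in Z_0^{-s}(\R^n)$ satisfy \eqref{eq:eigen}, and that $\Lambda_{q_1}f|_{W_2}=\Lambda_{q_2}f|_{W_2}$ for all $f\in C_c^\infty(W_1)$. Then $q_1=q_2$ in $\Omega$.
\end{Theorem}

The main result is the corresponding stability estimate.

\begin{Theorem}\label{thm:stability}
Let $W_1,W_2\subset\Omega_e$ be nonempty and open, let $0<\delta\leq s$, and let $M>0$. Suppose that $q_1,q_2\in Z_0^{-s}(\R^n)$ satisfy \eqref{eq:eigen} and
\[
\norm{q_j}_{Z^{-s+\delta}(\Omega)}\leq M,\qquad j=1,2.
\]
Then
\[
\norm{q_1-q_2}_{Z^{-s}(\Omega)}\leq\omega(\norm{\Lambda_{q_1}-\Lambda_{q_2}}_*),\qquad \omega(t)=C\big(\log(2+1/t)\big)^{-\delta},
\]
where $\omega(0)=0$ and $C$ depends only on $\Omega,n,s,W_1,W_2,\delta,M$.
\end{Theorem}

\begin{RemarkNoNumber}
Since $\omega(t)\leq C\abs{\log t}^{-\delta}$ for $0<t<1$, this contains \cite[Theorem 1.2]{RS}, where $\Omega$ is a $C^\infty$ domain and the exponent is not specified. The restriction $\delta\leq s$ only reflects the range in which $Z^{-s+\delta}$ is defined. (If the definition is also read for $\delta>s$, the a priori bound implies the one with $\delta=s$.) The logarithmic character of the estimate cannot be improved \cite{RS_instability}.
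\end{RemarkNoNumber}

As in \cite{RS}, stability is deduced from quantitative Runge approximation, which in turn rests on quantitative unique continuation. In \cite{RS} unique continuation is studied through the Caffarelli--Silvestre extension, with two Carleman estimates, chains of three balls inequalities, and boundary-bulk interpolation treated separately for $s\geq 1/2$ and $s<1/2$. The passage to approximation uses the Vishik--Eskin regularity estimates and a singular value decomposition of the Poisson operator. Later stability results, such as those in \cite{GRSU, CLR, CRTZ, CKR}, build on this analysis. We replace both steps by direct arguments. The first of these gives the following inequality, which is a version of \cite[Proposition 6.1]{GRSU} with an explicit exponent.

\begin{Theorem}\label{thm:ucp}
Let $W\subset\Omega_e$ be nonempty and open. There is a constant $C=C(\Omega,n,s,W)$ such that for all $w\in\Ht(\Omega)$ and all $\lambda\geq1$,
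\[
\norm{w}_{L^2}\leq C\lambda^{-s}\big(\norm{w}_{H^s}+e^{C\lambda}\norm{\Ds w}_{H^{-s}(W)}\big).
\]
\end{Theorem}

The proof quantifies a classical uniqueness argument going back to M.~Riesz \cite{Riesz}: the derivatives of a kernel $\abs{y}^{-a}$ generate the products of this kernel with all polynomials in $y/\abs{y}^2$. A modern treatment of that argument is due to Ilmavirta and M\"onkk\"onen \cite{IM}. The closest quantitative work is that of Garc\'ia-Ferrero and R\"uland \cite{GFR}, who combined the stability of the moment problem with quantitative analytic continuation. They treated the one-dimensional fractional Laplacian, among other operators, and left the $n$-dimensional one for future work. We also estimate moments, but we reach them by an explicit series, in every dimension and without any theorem on analytic continuation.

For the approximation result, all that is needed from the potential is a constant $A\geq 0$ with
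\begin{equation}\label{eq:form}
\abs{(qw,w)}\leq\tfrac12\norm{w}_{H^s}^2+A\norm{w}_{L^2}^2,\qquad w\in\Ht(\Omega).
\end{equation}
We check in Section \ref{sec:pre} that every $q\in Z_0^{-s}(\R^n)$ has such a constant, and that under the a priori bound of Theorem \ref{thm:stability} one may take $A=A(s,\delta,M)$.

\begin{Theorem}\label{thm:runge}
Let $W\subset\Omega_e$ be nonempty and open, and let $q\in Z_0^{-s}(\R^n)$ satisfy \eqref{eq:form}. For all $v\in\Ht(\Omega)$ and $\lambda\geq 1$, equation \eqref{eq:main} has a solution
\[
u=f+v+r,\qquad f\in\Ht(W),\quad r\in\Ht(\Omega),
\]
such that, with $C=C(\Omega,n,s,W,A)$,
\[
\norm{f}_{H^s}\leq e^{C\lambda}\norm{v}_{H^s},\qquad
\norm{r}_{H^{s-\delta}}\leq C\lambda^{-\delta}\norm{v}_{H^s}\quad\text{for }0\leq\delta\leq s.
\]
\end{Theorem}

Qualitative approximation results of this kind were found in \cite{DSV, GSU}. To prove Theorem \ref{thm:runge} we read Theorem \ref{thm:ucp} as a coercivity statement: the quadratic form of $\Ds+q$ becomes positive once a large multiple of $\norm{\Ds w}_{H^{-s}(W)}^2$ is added to it. Solving the resulting coercive problem produces $r$, and the added term produces $f$. The idea of gaining coercivity from a large feedback term is borrowed from the stabilization of parabolic equations, see \cite{AT, Xiang}.

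\begin{RemarkNoNumber}
Theorem \ref{thm:runge} does not assume \eqref{eq:eigen}. This explains why the constant in Theorem \ref{thm:stability} stays bounded when a Dirichlet eigenvalue approaches zero. Theorems 1.3 and 1.4 of \cite{RS} are recovered in Remark \ref{rmk:RS}. On the other hand, our method relies on the explicit kernel of $\Ds$, and unlike Carleman estimates it does not directly apply to operators with variable coefficients.
\end{RemarkNoNumber}

Section \ref{sec:pre} fixes the notation and defines the DN map. Section \ref{sec:control} shows how a unique continuation inequality yields approximating solutions, and Section \ref{sec:moments} contains the moment estimates. These are combined in Section \ref{sec:proofs1} to give Theorems \ref{thm:ucp} and \ref{thm:runge}. The inverse problem is treated in Section \ref{sec:proofs2}, where we follow \cite{GSU, RS}.

\section{Preliminaries}\label{sec:pre}

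The material in this section is standard, see \cite{GSU, RS}. We include the short arguments.

\subsection{Sobolev spaces}

We write $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$, $\br{\xi}=(1+\abs{\xi}^2)^{1/2}$ and
\[
\norm{u}_{H^t}^2=(2\pi)^{-n}\int\br{\xi}^{2t}\abs{\hat u(\xi)}^2\,d\xi.
\]
The corresponding inner product is $(\,\cdot\,,\,\cdot\,)_{H^t}$, and $(\,\cdot\,,\,\cdot\,)$ is the distributional pairing. For $F\in H^{-s}$ and $U$ open we set
\[
\norm{F}_{H^{-s}(U)}=\sup\{\abs{(F,g)} \,;\, g\in\Ht(U),\ \norm{g}_{H^s}\leq1\}.
\]
By the Hahn--Banach theorem, this agrees with the usual quotient norm of $F|_U$. H\"older's inequality gives
\begin{equation}\label{eq:interpolation}
\norm{u}_{H^{s-\delta}}\leq\norm{u}_{L^2}^{\delta/s}\norm{u}_{H^s}^{1-\delta/s},\qquad 0\leq\delta\leq s.
\end{equation}
We will also use the singular integral formula for $\Ds$ \cite[Section 3]{DPV}, in the following form. There is $c_{n,s}>0$ such that for $g\in C_c^\infty(\R^n)$,
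\begin{equation}\label{eq:kernel}
\Ds g(y)=-c_{n,s}\int\frac{g(x)}{\abs{y-x}^{n+2s}}\,dx,\qquad y\notin\supp(g).
\end{equation}

\subsection{Potentials}

Let $q\in Z_0^{-s}(\R^n)$ and $0<\delta\leq s$. The next two statements are immediate for test functions, and follow in general by density:
\begin{gather}
(qu,v)=0\quad\text{if } u\in\Ht(U),\ v\in\Ht(V),\ U\cap V=\emptyset, \label{eq:local}\\
\abs{(qu,v)}\leq\norm{q}_{Z^{-s+\delta}(\Omega)}\norm{u}_{H^{s-\delta}}\norm{v}_{H^{s-\delta}}\quad\text{if } u,v\in\Ht(\Omega). \label{eq:apriori}
\end{gather}
For any $\eps>0$, $q$ is the sum of a test function and a distribution whose $Z^{-s}(\R^n)$ norm is at most $\eps$. Hence
\begin{equation}\label{eq:split}
\abs{(qu,v)}\leq\eps\norm{u}_{H^s}\norm{v}_{H^s}+C_{q,\eps}\norm{u}_{L^2}\norm{v}_{L^2},\qquad u,v\in H^s.
\end{equation}
In particular, \eqref{eq:form} holds for some $A$. If $\norm{q}_{Z^{-s+\delta}(\Omega)}\leq M$, then by \eqref{eq:apriori} it holds for any $A$ such that $M\br{\xi}^{2s-2\delta}\leq\frac12\br{\xi}^{2s}+A$ for all $\xi$. In this case $A$ can be chosen to depend only on $s,\delta,M$.

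\subsection{Weak solutions and the DN map}

Consider the bounded symmetric form
\[
B_q(u,v)=(\Ds u,v)+(qu,v),\qquad u,v\in H^s.
\]
A function $u\in H^s$ solves \eqref{eq:main} if $B_q(u,\varphi)=0$ for all $\varphi\in\Ht(\Omega)$. Since $\br{\xi}^{2s}-1\leq\abs{\xi}^{2s}\leq\br{\xi}^{2s}$, the bound \eqref{eq:form} implies that for $v,w\in\Ht(\Omega)$,
\begin{equation}\label{eq:garding}
\begin{split}
B_q(w,w)&\geq\tfrac12\norm{w}_{H^s}^2-(A+1)\norm{w}_{L^2}^2,\\
\abs{B_q(v,w)}&\leq(A+2)\norm{v}_{H^s}\norm{w}_{H^s}.
\end{split}
\end{equation}
(The second inequality follows from the case $v=w$ by polarization.) As $\Ht(\Omega)$ embeds compactly in $L^2$, the Fredholm alternative applies to $B_q$ on $\Ht(\Omega)$. Thus, under \eqref{eq:eigen}, for each $f\in H^s$ there is exactly one solution $P_qf\in f+\Ht(\Omega)$, and $P_q$ is bounded on $H^s$. The DN map is given by the bounded form
\[
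(\Lambda_qf,g)=B_q(P_qf,g),\qquad f,g\in H^s.
\]

\begin{Lemma}\label{lem:identity}
Suppose that $q_1,q_2\in Z_0^{-s}(\R^n)$ satisfy \eqref{eq:eigen}. If $f_j\in H^s$ and $u_j=P_{q_j}f_j$, then
\[
((\Lambda_{q_1}-\Lambda_{q_2})f_1,f_2)=((q_1-q_2)u_1,u_2).
\]
\end{Lemma}

\begin{proof}
When one argument of $B_q$ is a solution, the other may be changed by any element of $\Ht(\Omega)$. Therefore $(\Lambda_{q_1}f_1,f_2)=B_{q_1}(u_1,u_2)$ and $(\Lambda_{q_2}f_1,f_2)=B_{q_2}(P_{q_2}f_1,u_2)=B_{q_2}(u_1,u_2)$. It remains to subtract.
\end{proof}

\section{From quantitative unique continuation to controllability}\label{sec:control}

The next lemma reduces Theorem \ref{thm:runge} to Theorem \ref{thm:ucp}.

\begin{Lemma}\label{lem:control}
Let $W\subset\Omega_e$ be open, and let $q\in Z_0^{-s}(\R^n)$ satisfy \eqref{eq:form}. Suppose that $\eps,\kappa>0$ are such that
\begin{equation}\label{eq:observe}
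\norm{w}_{L^2}\leq\eps E(w),\qquad E(w):=\big(\norm{w}_{H^s}^2+\kappa^2\norm{\Ds w}_{H^{-s}(W)}^2\big)^{1/2},
\end{equation}
for all $w\in\Ht(\Omega)$. Then for any $v\in\Ht(\Omega)$ there are $f\in\Ht(W)$ and $r\in\Ht(\Omega)$ such that $f+v+r$ solves \eqref{eq:main} and
\[
\max\big\{\norm{r}_{H^s},\ \eps^{-1}\norm{r}_{L^2},\ \kappa^{-1}\norm{f}_{H^s}\big\}\leq4(A+2)\norm{v}_{H^s}.
\]
\end{Lemma}

\begin{proof}
If $(A+1)\eps^2>1/4$, we can take $f=0$ and $r=-v$. Assume then that $(A+1)\eps^2\leq1/4$. By the Riesz representation theorem, there is a bounded linear map $T:\Ht(\Omega)\to\Ht(W)$ with
\begin{equation}\label{eq:T}
(Tw,g)_{H^s}=(\Ds w,g)=B_q(w,g),\qquad g\in\Ht(W).
\end{equation}
The second equality holds by \eqref{eq:local}. Note that $\norm{Tw}_{H^s}=\norm{\Ds w}_{H^{-s}(W)}$. The bounded form
\[
b(w,\varphi)=B_q(w,\varphi)+\kappa^2(Tw,T\varphi)_{H^s}
\]
is coercive on $\Ht(\Omega)$, since \eqref{eq:garding} and \eqref{eq:observe} give
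\[
b(w,w)\geq\tfrac12E(w)^2-(A+1)\norm{w}_{L^2}^2\geq\tfrac14E(w)^2.
\]
The Lax--Milgram lemma provides $r\in\Ht(\Omega)$ such that $b(r,\varphi)=-B_q(v,\varphi)$ for all $\varphi\in\Ht(\Omega)$. Put $f=\kappa^2Tr$. By \eqref{eq:T} we have $B_q(f,\varphi)=\kappa^2(Tr,T\varphi)_{H^s}$, so that
\[
B_q(f+v+r,\varphi)=b(r,\varphi)+B_q(v,\varphi)=0,\qquad\varphi\in\Ht(\Omega).
\]
Thus $f+v+r$ is a solution. Moreover,
\[
\tfrac14E(r)^2\leq b(r,r)=-B_q(v,r)\leq(A+2)\norm{v}_{H^s}E(r).
\]
This proves the lemma, since each of the three quantities in the maximum is at most $E(r)$.
\end{proof}

\section{Smallness of moments}\label{sec:moments}

\subsection{Moment estimates}

In this section we assume that, for some $R>3$,
\begin{equation}\label{eq:geometry}
\{\abs{x}<2\}\subset W\subset\Omega_e,\qquad\Omega\subset\{\abs{x}<R-1\}.
\end{equation}
We fix $w\in\Ht(\Omega)$, an integer $N\geq1$ and a unit vector $\nu\in\R^n$, and we write
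\[
a=n+2s,\qquad\theta=(1-R^{-2})^{1/2}\in(0,1),\qquad\eta=\norm{\Ds w}_{H^{-s}(W)}.
\]
Constants $C$ may change from line to line, but depend only on $n,s,R$.

Since $\Ds w$ is only controlled in a weak norm, we mollify before differentiating. Fix an even function $\psi\in C_c^\infty(\{\abs{x}<1\})$ with $\psi\geq0$ and $\int\psi=1$, and let $\chi$ be the convolution of $N$ copies of $N^n\psi(N\,\cdot\,)$. This is the familiar construction behind the Ehrenpreis cutoffs, cf.\ \cite[Sections 1.3 and 1.4]{Hormander}. The function $\chi$ is smooth, even, nonnegative and supported in the unit ball, and $\int\chi=1$. Put $h=w*\chi$. By \eqref{eq:geometry},
\begin{equation}\label{eq:h}
\supp(h)\subset\{1\leq\abs{y}\leq R\},\qquad\norm{h}_{L^1}\leq\norm{w}_{L^1}\leq C\norm{w}_{L^2}.
\end{equation}

Our goal is the following bound.

\begin{Proposition}[Moments]\label{prop:moments}
For every integer $k\geq0$,
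\[
\Big\lvert\int h(y)(\nu\cdot y)^k\,dy\Big\rvert\leq C^{k+1}\big(\theta^N\norm{w}_{L^2}+C^N\eta\big).
\]
\end{Proposition}

We prepare for it with two lemmas. The first records the properties of $\chi$.

\begin{Lemma}[Mollifier]\label{lem:mollifier}
One has $\norm{\partial^\beta\chi}_{H^s}\leq C^NN^{\abs{\beta}}$ for $\abs{\beta}\leq2N$, and $\abs{\hat\chi(\xi)}\geq e^{-2\abs{\xi}}$ for $\abs{\xi}\leq N/2$.
\end{Lemma}

The second shows that certain weighted moments are controlled by $\eta$ alone. It is a quantitative form of the observation from \cite{Riesz, IM} mentioned in the introduction.

\begin{Lemma}[Weighted moments]\label{lem:weighted}
Let $g_{k,m}(y)=(\nu\cdot y)^k\abs{y}^{-a-2m}$ for $y\neq0$. Then
\[
\abs{(h,g_{k,m})}\leq C^N\eta,\qquad0\leq k\leq m\leq N.
\]
\end{Lemma}

\subsection{Proofs of the moment estimates}

\begin{proof}[Proof of Lemma \ref{lem:mollifier}]
We have $\hat\chi(\xi)=\hat\psi(\xi/N)^N$, $\abs{\hat\psi(\zeta)}\leq C\br{\zeta}^{-n-3}$ and $\br{\xi}\leq N\br{\xi/N}$. For $\abs{\beta}\leq2N$ it follows that
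\[
\br{\xi}^{\abs{\beta}+1}\abs{\hat\chi(\xi)}\leq C^NN^{\abs{\beta}+1}\br{\xi/N}^{1-(n+1)N}\leq C^NN^{\abs{\beta}+1}\br{\xi/N}^{-n}.
\]
Taking $L^2$ norms and using $N^{1+n/2}\leq C^N$ gives the first claim. Next, $\abs{\hat\psi(\zeta)-1}\leq\abs{\zeta}$. For $\abs{\xi}\leq N/2$ this yields $\abs{\hat\chi(\xi)}\geq(1-\abs{\xi}/N)^N\geq e^{-2\abs{\xi}}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weighted}]
For $0\leq m\leq N$ define
\[
\mu_m=\max\big\{N^{-\abs{\beta}}\abs{(h,\partial^\beta g_{k,m})} \,;\, 0\leq k\leq m,\ \abs{\beta}\leq2(N-m)\big\}.
\]
Since $\chi$ is even, \eqref{eq:kernel} shows that
\[
(h,\partial^\beta g_{0,0})=(w,(\partial^\beta\chi)*g_{0,0})=-c_{n,s}^{-1}(w,\Ds\partial^\beta\chi)=-c_{n,s}^{-1}(\Ds w,\partial^\beta\chi).
\]
The singularity of $g_{0,0}$ plays no role here, because the supports of $w$ and $\chi$ are at distance at least $1$. As $\partial^\beta\chi\in C_c^\infty(W)$, Lemma \ref{lem:mollifier} gives $\mu_0\leq C^N\eta$.

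Direct differentiation shows that, away from the origin,
\[
g_{0,m+1}=\frac{\Delta g_{0,m}}{(a+2m)(2m+2+2s)},\qquad
g_{k+1,m+1}=\frac{k\,g_{k-1,m}-\nu\cdot\nabla g_{k,m}}{a+2m},
\]
where the term $k\,g_{k-1,m}$ is absent for $k=0$. Let $0\leq k\leq m<N$. We apply $\partial^\beta$ with $\abs{\beta}\leq2(N-m-1)$ to these identities and pair with $h$. Each factor in the denominators is at least $m+1$, so
\[
\mu_{m+1}\leq\max\Big\{\frac{nN^2}{(m+1)^2},\ \frac{m+nN}{m+1}\Big\}\mu_m\leq\frac{2nN^2}{(m+1)^2}\,\mu_m.
\]
Consequently $\mu_m\leq(2n)^m(N^m/m!)^2\mu_0\leq(2ne^2)^N\mu_0$ for all $m\leq N$. The lemma is the case $\beta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
We remove the weight from $g_{k,k}$ by means of the binomial series
\[
(1-t)^{-k-a/2}=\sum_{l=0}^\infty b_lt^l,\qquad\abs{t}<1.
\]
Its coefficients are positive, so evaluation at $t=\theta$ gives
\[
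b_l\leq(1-\theta)^{-k-a/2}\theta^{-l}\leq C^{k+1}\theta^{-l}.
\]
Now take $t=1-\abs{y}^{-2}$. On $\supp(h)$ we have $0\leq t\leq\theta^2$, so the series converges there uniformly to $\abs{y}^{a+2k}$. Hence
\[
\int h(y)(\nu\cdot y)^k\,dy=\sum_{l=0}^\infty b_lI_l,\qquad I_l=\int h(y)g_{k,k}(y)(1-\abs{y}^{-2})^l\,dy.
\]
Since $\abs{g_{k,k}}\leq1$ on $\supp(h)$, \eqref{eq:h} gives $\abs{I_l}\leq C\theta^{2l}\norm{w}_{L^2}$ for every $l$. If $l\leq N-k$, we use Lemma \ref{lem:weighted} instead:
\[
\abs{I_l}=\Big\lvert\sum_{j=0}^l(-1)^j\binom{l}{j}(h,g_{k,k+j})\Big\rvert\leq2^lC^N\eta.
\]
Altogether,
\[
\sum_{l=0}^\infty b_l\abs{I_l}\leq C^{k+1}\Big(\norm{w}_{L^2}\sum_{l\geq0,\ l>N-k}\theta^l+C^N\eta\sum_{0\leq l\leq N-k}(2/\theta)^l\Big).
\]
The first sum on the right is at most $\theta^{N-k}/(1-\theta)$, also when $k>N$, and the second is at most $C^N$. Absorbing $\theta^{-k}$ into $C^{k+1}$ finishes the proof.
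\end{proof}

\section{Proofs of Theorems \ref{thm:ucp} and \ref{thm:runge}}\label{sec:proofs1}

The moments control the low frequencies of $w$, and the $H^s$ norm controls the high ones.

\begin{proof}[Proof of Theorem \ref{thm:ucp}]
A translation and a dilation change the norms in the statement only by bounded factors. We may therefore assume \eqref{eq:geometry} and use the notation of Section \ref{sec:moments}. Write $\xi=\abs{\xi}\nu$. Then
\[
\hat w(\xi)\hat\chi(\xi)=\hat h(\xi)=\sum_{k=0}^\infty\frac{(-i\abs{\xi})^k}{k!}\int h(y)(\nu\cdot y)^k\,dy.
\]
By Proposition \ref{prop:moments} and Lemma \ref{lem:mollifier}, there is $C_1=C_1(n,s,R)$ such that for every $N\geq1$,
\[
\abs{\hat w(\xi)}\leq C_1e^{C_1\abs{\xi}}\big(\theta^N\norm{w}_{L^2}+C_1^N\eta\big),\qquad\abs{\xi}\leq N/2.
\]
Fix $K\geq2$ with $e^{C_1}\theta^K\leq e^{-1}$, and choose $N=\lceil K\lambda\rceil$. This gives
\[
\abs{\hat w(\xi)}\leq Ce^{-\lambda}\big(\norm{w}_{L^2}+e^{C\lambda}\eta\big),\qquad\abs{\xi}\leq\lambda.
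\]
Splitting the integral in Plancherel's formula at $\abs{\xi}=\lambda$, we obtain
\[
\norm{w}_{L^2}\leq\lambda^{-s}\norm{w}_{H^s}+C\lambda^{n/2}e^{-\lambda}\big(\norm{w}_{L^2}+e^{C\lambda}\eta\big).
\]
The theorem follows, since $\lambda^{n/2}e^{-\lambda}\leq C\lambda^{-s}$ and $\norm{w}_{L^2}\leq\norm{w}_{H^s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:runge}]
By Theorem \ref{thm:ucp}, the hypothesis \eqref{eq:observe} holds with $\eps=\sqrt2\,C\lambda^{-s}$ and $\kappa=e^{C\lambda}$. Lemma \ref{lem:control} gives a solution $f+v+r$ satisfying the bound for $f$, and the bounds for $r$ with $\delta=0$ and $\delta=s$. The remaining values of $\delta$ follow from \eqref{eq:interpolation}.
\end{proof}

\begin{Remark}\label{rmk:RS}
Although this is not needed below, Theorem \ref{thm:runge} also gives the approximation and unique continuation results in the form stated in \cite{RS}. Assume \eqref{eq:eigen}, and let $\norm{v}_{H^s}=1$ and $\eps>0$. Take $f=0$ if $\norm{v}_{L^2}\leq\eps$, and otherwise apply Theorem \ref{thm:runge} with $\lambda=(C/\eps)^{1/s}$, where $C\geq1$ is its constant. In both cases
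\[
\norm{P_qf-v}_{L^2(\Omega)}\leq\eps,\qquad\norm{f}_{H^s}\leq e^{C'\eps^{-1/s}}\norm{v}_{L^2},
\]
which is \cite[Theorem 1.4]{RS} with exponent $1/s$. Next, let $w\in\Ht(\Omega)$ solve $(\Ds+q)w=F$ in $\Omega$, with $F\in L^2(\Omega)$. With $v,f,r$ as in Theorem \ref{thm:runge}, we have $(F,v+r)=B_q(w,v+r)=-(\Ds w,f)$. Hence
\[
\norm{F}_{H^{-s}(\Omega)}\leq C\lambda^{-s}\norm{F}_{L^2(\Omega)}+e^{C\lambda}\norm{\Ds w}_{H^{-s}(W)},\qquad\lambda\geq1.
\]
Choosing $\lambda$ as at the end of Section \ref{sec:proofs2} gives \cite[Theorem 1.3]{RS}.
\end{Remark}

\section{Proofs of Theorems \ref{thm:uniqueness} and \ref{thm:stability}}\label{sec:proofs2}

Both theorems follow by inserting the solutions of Theorem \ref{thm:runge} in the integral identity. Write
\[
q=q_1-q_2,\qquad t=\norm{\Lambda_{q_1}-\Lambda_{q_2}}_*,
\]
and fix disjoint open balls $V_1\subset W_1$ and $V_2\subset W_2$. Let $\lambda\geq1$, and let $v_1,v_2\in C_c^\infty(\Omega)$ satisfy $\norm{v_j}_{H^s}=1$. Theorem \ref{thm:runge}, applied to $q_j$ and $V_j$, gives solutions $u_j=f_j+v_j+r_j$ with $f_j\in\Ht(V_j)$. By \eqref{eq:eigen}, $u_j=P_{q_j}f_j$. The sets $V_1,V_2,\Omega$ are pairwise disjoint, so Lemma \ref{lem:identity} and \eqref{eq:local} yield
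\[
((\Lambda_{q_1}-\Lambda_{q_2})f_1,f_2)=(q(v_1+r_1),v_2+r_2).
\]
By density, the left hand side is at most $t\norm{f_1}_{H^s}\norm{f_2}_{H^s}$ in absolute value. Therefore
\begin{equation}\label{eq:final}
\abs{(q,v_1v_2)}\leq e^{C_2\lambda}t+\abs{(qr_1,v_2+r_2)}+\abs{(qv_1,r_2)},
\end{equation}
where $C_2\geq1$ depends only on $\Omega,n,s,W_1,W_2$ and the constants $A$ in \eqref{eq:form} for $q_1$ and $q_2$.

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Here $t=0$. Since $\norm{r_j}_{H^s}\leq C$ and $\norm{r_j}_{L^2}\leq C\lambda^{-s}$, the estimates \eqref{eq:final} and \eqref{eq:split} give
\[
\abs{(q,v_1v_2)}\leq C(\eps+C_{q,\eps}\lambda^{-s})
\]
for every $\eps>0$, with $C$ independent of $\eps$ and $\lambda$. Letting first $\lambda\to\infty$ and then $\eps\to0$, we find $(q,v_1v_2)=0$. Every function in $C_c^\infty(\Omega)$ is a product of two such functions, so $q=0$ in $\Omega$.
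\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Now both potentials satisfy \eqref{eq:form} with $A=A(s,\delta,M)$, so all constants depend only on the quantities listed in the theorem. We have $\norm{q}_{Z^{-s+\delta}(\Omega)}\leq2M$, $\norm{v_j}_{H^{s-\delta}}\leq1$ and $\norm{r_j}_{H^{s-\delta}}\leq C\lambda^{-\delta}$. By \eqref{eq:apriori}, the last two terms in \eqref{eq:final} are thus at most $C\lambda^{-\delta}$. Taking the supremum over $v_1$ and $v_2$ gives
\[
\norm{q}_{Z^{-s}(\Omega)}\leq e^{C_2\lambda}t+C\lambda^{-\delta},\qquad\lambda\geq1.
\]
If $t=0$, let $\lambda\to\infty$. If $0<t\leq e^{-2C_2}$, the choice $\lambda=\abs{\log t}/(2C_2)$ leads to
\[
\norm{q}_{Z^{-s}(\Omega)}\leq t^{1/2}+C\abs{\log t}^{-\delta}\leq C\big(\log(2+1/t)\big)^{-\delta}.
\]
If $t>e^{-2C_2}$, then $\log(2+1/t)\leq\log(2+e^{2C_2})$, and the estimate follows from $\norm{q}_{Z^{-s}(\Omega)}\leq\norm{q}_{Z^{-s+\delta}(\Omega)}\leq2M$.
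\end{proof}

\end{document}
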